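\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\NN}{\mathbb N}\newcommand{\RR}{\mathbb R}
\newcommand{\LL}{\mathcal L}\newcommand{\GG}{\mathcal G}\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}\newcommand{\PP}{\mathcal P}\newcommand{\QQ}{\mathcal Q}
\newcommand{\KK}{\mathcal K}\newcommand{\WW}{\mathcal W}\newcommand{\HH}{\mathcal H}
\newcommand{\RRR}{\mathcal R}\newcommand{\BB}{\mathfrak B}
\newcommand{\Cp}{\CC^{\mathrm p}}\newcommand{\Cs}{\CC^{\mathrm s}}
\newcommand{\ph}{\varphi}\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\textup{\textbf{[I]}}}
\newcommand{\cJ}{\textup{\textbf{[I$_2$]}}}
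\newcommand{\cII}{\textup{\textbf{[II]}}}
\newcommand{\cIII}{\textup{\textbf{[III]}}}
\DeclareMathOperator{\wt}{wt}\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Specification without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a shift space with a collection of words, any two of which can be joined across a bounded gap, and whose obstructions have small pressure for a H\"older potential. We prove that the equilibrium state is unique, is Bernoulli and exponentially mixing up to a period, and satisfies the central limit theorem, and that the pressure is analytic. This removes one of the three hypotheses in a theorem of Climenhaga and weakens another. The countable-state Markov model behind that theorem need not exist here, even when the good words concatenate freely, so we obtain a spectral gap by other means. We give applications to power-free shifts and to expansive homeomorphisms with specification.
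\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main results}

Fix a finite alphabet $A$ and an infinite set of words $\LL\subset A^*$ that is closed under passing to subwords. The sequences all of whose subwords lie in $\LL$ form a shift space $X\subset A^\ZZ$. The basic case is when $\LL$ is the language of $X$, but we do not insist that every word of $\LL$ occur in a point of $X$. Given a H\"older function $\ph\colon A^\ZZ\to\RR$, an \defn{equilibrium state} is a shift-invariant probability measure on $X$ that maximises $h(\mu)+\int\ph\,d\mu$. The maximum is the \defn{pressure} $P(\ph)$. A collection of words $\DD$ also has a pressure $P(\DD,\ph)$, recalled in \S\ref{sec:defs}, and $P(\LL,\ph)=P(\ph)$.

Bowen's specification property makes the equilibrium state unique \cite{Bow74}, as do the non-uniform versions of Climenhaga and Thompson \cite{CT12,CT13}. Climenhaga \cite[Theorem 1.1]{Cli18} obtained strong statistical properties as well, under three conditions on a collection $\GG\subset\LL=\LL(X)$.
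\begin{itemize}[leftmargin=3em]
\item[\cI] For some $\tau$, each pair $v,w\in\GG$ has a connecting word $u$ with $|u|\le\tau$ such that $v'uw'\in\GG$ for all suffixes $v'\in\GG$ of $v$ and all prefixes $w'\in\GG$ of $w$.
\item[\cII] For suitable $\Cp,\Cs\subset\LL$, the \defn{obstructions} $\CC=\Cp\cup\Cs\cup(\LL\setminus\Cp\GG\Cs)$ satisfy $P(\CC,\ph)<P(\ph)$. (The empty word is always allowed in $\Cp$ and $\Cs$.)
\item[\cIII] For some $\ell$, the conditions $uv,vw\in\GG$, $|v|\ge\ell$, $uvw\in\LL$ force $v,uvw\in\GG$.
\end{itemize}
We dispense with \cIII. In place of \cI, we only ask to join two words, and the result need not be good.
\begin{itemize}[leftmargin=3em]
\item[\cJ] For some $\tau$, each pair $v,w\in\GG$ has a connecting word $u$ with $|u|\le\tau$ and $vuw\in\LL$.
\end{itemize}
The terms in the following statement are defined in \S\ref{sec:stat}.

\begin{theorem}\label{thm:main}
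Let $\LL,X,\ph$ be as above, and suppose that $\GG\subset\LL$ satisfies \cJ\ and \cII.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item\label{unique} There is a unique equilibrium state $\mu$.
\item\label{gibbs} It satisfies the upper Gibbs bound on $\LL$. It satisfies the lower Gibbs bound on $\GG$ if any three words of $\GG$ can be joined in $\LL$ with bounded gaps, and in particular under \cI.
\item\label{per} Under \cI, it is the limiting distribution of weighted periodic orbits.
\item\label{mix} Up to a period $d$, it is exponentially weak Bernoulli, hence Bernoulli with exponential decay of correlations for H\"older observables. We have $d=1$ if each pair in \cJ\ has two connecting words whose lengths differ by one.
\item\label{clt} Every H\"older $\psi$ satisfies the central limit theorem, and the variance vanishes exactly when $\psi$ is cohomologous to a constant.
\item\label{an} For every H\"older $\psi$, the function $t\mapsto P(\ph+t\psi)$ is real analytic near $0$.
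\end{enumerate}
\end{theorem}

Thus \cI\ and \cII\ already give all the conclusions of \cite[Theorem 1.1]{Cli18}. One-sided shifts are covered by passing to the natural extension. An extra hypothesis is needed in \ref{per}, since the shifts in Theorem \ref{thm:power} below have no periodic points.

The proof in \cite{Cli18} lifts $\mu$ to a strongly positive recurrent countable-state Markov shift \cite[Theorem 1.2]{Cli18}. That structure theorem is false without \cIII.

\begin{theorem}\label{thm:notower}
There are a shift space $X$ and a collection $\GG\subset\LL(X)$, closed under concatenation and satisfying \cII\ for $\ph=0$, with the following property. No invariant probability measure on a countable-state Markov shift $\Sigma$ is carried to the measure of maximal entropy by a $1$-block code $\Sigma\to X$.
\end{theorem}

\subsubsection*{Structure of the paper}
The rest of the introduction covers earlier work and applications, and \S\ref{sec:defs} contains definitions. In \S\ref{sec:inter} we state three intermediate results, which are proved in \S\S\ref{sec:prep}--\ref{sec:gap}. Theorem \ref{thm:main} is deduced in \S\ref{sec:cons}, and the other results in \S\ref{sec:other}.

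\subsection{Motivating questions}

Two questions are posed in \cite[\S1.2]{Cli18}: whether non-uniform specification can hold without a countable-state Markov structure, and whether it yields \ref{mix}--\ref{an}. Under \cI--\cIII\ the answers are no and yes. Under \cI\ and \cII\ alone, both answers are yes.

Since \cite{Cli18}, the hypotheses needed for \emph{uniqueness} have been reduced. Pacifico, Yang and Yang \cite{PYY22} require specification only on $\GG$, for arbitrarily many words. For $\ph=0$, Pavlov \cite{Pav22} joins two words, assuming also a uniform counting bound and a lower bound on the measure of the good words, and Climenhaga \cite{Cli25} joins four words of arbitrary lengths or many of equal length. On qualitative mixing, see \cite{Led77,Pav22,Wan26} for the K property, and \cite{Aus26} for the relation between Bernoullicity and differentiability of pressure. We know of no earlier proof of a mixing rate, a central limit theorem, or analyticity from \cII\ and a gluing property alone.

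\subsection{Power-free shifts}

A word is \defn{$\beta$-free} if no subword has a period $m$ and length at least $\beta m$. Replacing ``at least'' by ``more than'' gives the $\beta^+$-free words. The corresponding shifts on $k$ letters have a unique measure of maximal entropy when $\beta>12$, and also, by an argument of Pavlov, when $\beta>3$ and $k$ is large \cite{Cli25}. The same paper asks whether the measure is Bernoulli.

\begin{theorem}\label{thm:power}
Let $k\ge3$ and $\beta\ge4$, or $k=2$ and $\beta\ge6$. The $\beta$-free and $\beta^+$-free shifts on $k$ letters each have a unique measure of maximal entropy, which satisfies \ref{mix}--\ref{an} with $d=1$. In particular it is Bernoulli.
\end{theorem}

\subsection{Expansive homeomorphisms}

Because Theorem \ref{thm:main} imposes so little on $\GG$, it carries over to the non-symbolic setting of \cite{Bow74}. Let $f$ be a homeomorphism of a compact metric space $\Omega$, and suppose there are $\eps_0,K_0>0$ and $\lambda\in(0,1)$ with
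\begin{equation}\label{eq:adapted}
\dist(f^kx,f^ky)\le\eps_0\text{ for all }|k|\le n\quad\Longrightarrow\quad\dist(x,y)\le K_0\lambda^n.
\end{equation}
Every expansive homeomorphism satisfies this for some compatible metric \cite[Theorem 5.1]{Fat89}. Regard $(x,n)\in\Omega\times\NN_0$ as an orbit segment of length $n$.

\begin{theorem}\label{thm:exp}
Assume \eqref{eq:adapted} and let $\ph\colon\Omega\to\RR$ be H\"older. Suppose that collections of segments $\mathsf G$ and $\mathsf C$, where $\mathsf C$ includes those of length $0$, satisfy the following.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item For some $\tau$, any two segments in $\mathsf G$ are $\eps_0$-shadowed in succession by one orbit, with a gap of at most $\tau$.
\item Each segment outside $\mathsf C$ splits into consecutive pieces lying in $\mathsf C$, $\mathsf G$, $\mathsf C$.
\item $P(\mathsf C,\ph)<P(\ph)$.
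\end{enumerate}
Then there is a unique equilibrium state. Up to a period, it is Bernoulli and has exponential decay of correlations for H\"older observables. Conclusions \ref{clt} and \ref{an} hold. If $f$ has Bowen's specification property, all of this holds for every H\"older $\ph$, with period $1$.
\end{theorem}

An extension beyond shifts was anticipated in \cite[\S1.2]{Cli18}.\footnote{Exponential mixing under specification is also stated in \cite[Theorem 6.2]{Thi26}, in the setting of potentials with summable variations. We do not use that statement. Summable variations do not suffice even on the full shift, as long-range Ising chains show.} We do not treat flows or non-expansive maps.

\section{Definitions}\label{sec:defs}

\subsection{Shift spaces and thermodynamic formalism}

Write $\sigma$ for the shift, $[w]$ for the cylinder where $w$ occurs at position $0$, and $\DD_n$ for the words of length $n$ in $\DD$. Put $S_n\ph=\sum_{j<n}\ph\circ\sigma^j$, $\hat\ph(w)=\sup_{[w]}S_{|w|}\ph$, and
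\[
\Lambda_n(\DD,\ph)=\sum_{w\in\DD_n}e^{\hat\ph(w)},\qquad
P(\DD,\ph)=\varlimsup_{n\to\infty}\tfrac1n\log\Lambda_n(\DD,\ph).
\]
The usual proof of the variational principle \cite[Theorem 9.10]{Wal82} gives $P(\LL,\ph)=P(\ph)$, whether or not the words of $\LL$ extend. H\"older functions on $X$ extend to H\"older functions on $A^\ZZ$. For a collection of orbit segments, $P(\mathsf C,\ph)$ is the supremum over $\delta>0$ of the upper growth rate of $\sup_E\sum_{x\in E}e^{S_n\ph(x)}$, where $E$ is $(n,\delta)$-separated and $E\times\{n\}\subset\mathsf C$.

We identify $x\in A^\ZZ$ with the pair formed by its \defn{past} $x^-=x_{(-\infty,0)}$ and its \defn{future} $x^+=x_{[0,\infty)}$. Let $X^-$ and $X^+$ be the sets of pasts and futures with all subwords in $\LL$, and let $\mu^\pm$ be the marginals of $\mu$. The letters $p,q$ denote a past and a future. We write $puq$ for $(p,uq)$, and $\langle w\rangle$ for the set of pasts ending with $w$. A set of pasts $\KK$ also denotes the event $\{x^-\in\KK\}$. Constants $K,c,\eps>0$ and $\theta\in(0,1)$ may change from line to line.

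\subsection{Statistical properties}\label{sec:stat}

The \defn{upper Gibbs bound} for $w$ is $\mu[w]\le Ke^{\hat\ph(w)-|w|P(\ph)}$. The \defn{lower Gibbs bound} is the reverse inequality with $c$ in place of $K$.

For \ref{per}, add a constant to $\ph$ so that $P(\ph)\ge0$.\footnote{This is needed because the total weight stays bounded when $P(\ph)<0$.} The assertion is that $\sum_{k\le n}\sum_{\sigma^kx=x}e^{S_k\ph(x)}\delta_x$, normalised to have mass one, converges weak* to $\mu$.

We call $\mu$ \defn{exponentially weak Bernoulli up to the period $d$} if there is a partition $(Y_i)_{i\in\ZZ/d}$ mod $\mu$ with $\sigma Y_i=Y_{i+1}$ such that the measures $\mu_i=d\cdot\mu|_{Y_i}$ satisfy
\begin{equation}\label{eq:wb}
\sum_{v,w\in A^N}\big|\mu_i([v]\cap\sigma^{-N-n}[w])-\mu_i[v]\,\mu_{i+N+n}[w]\big|\le K\theta^n\quad\text{for all }i,N,n.
\end{equation}
Then $(\sigma^d,\mu_i)$ is isomorphic to a Bernoulli scheme \cite{FO70}. Approximating H\"older functions $\psi_1,\psi_2$ by functions of $x_{[-n/3,n/3]}$ shows that $\int(\psi_1\circ\sigma^{dn})\psi_2\,d\mu_i-\int\psi_1\,d\mu_i\int\psi_2\,d\mu_i$ decays exponentially.

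The \defn{central limit theorem} says that $n^{-1/2}S_n(\psi-\int\psi\,d\mu)$ converges in law to a centred, possibly degenerate, Gaussian. In \ref{clt}, cohomology is understood $\mu$-a.e., with a transfer function in $L^2(\mu)$.

\section{Intermediate results and structure of the proofs}\label{sec:inter}

Throughout \S\S\ref{sec:inter}--\ref{sec:cons} we assume \cJ\ and \cII. By Sinai's lemma \cite[Lemma 1.6]{Bow75}, and after subtracting a constant, we may assume that $\ph$ depends only on $x^+$ and that $P(\ph)=0$. Write $\wt(w)=e^{\hat\ph(w)}$ and $\Lambda_n(\DD)=\Lambda_n(\DD,\ph)$. Then $e^{S_{|w|}\ph}$ is uniformly comparable to $\wt(w)$ on $[w]$, and
\begin{equation}\label{eq:basic}
\wt(vw)\le\wt(v)\wt(w)\le K\wt(vw),\qquad\LL\subset\CC\cup\CC\GG\CC,\qquad\Lambda_n(\CC)\le Ke^{-\eps n}.
\end{equation}
Fix a future $o\in A^{\NN_0}$ and define the bounded H\"older functions
\[
U(p,q)=\sum_{k\ge1}\big(\ph(p_{[-k,0)}q)-\ph(p_{[-k,0)}o)\big),\qquad\ph^*(pa)=\ph(ao)+U(p,ao)\quad(a\in A).
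\]
This is the usual involution kernel, and it satisfies
\begin{equation}\label{eq:kernel}
\ph^*(pa)+U(pa,q)=\ph(aq)+U(p,aq).
\end{equation}
So $\ph^*$ gives words weights comparable to $\wt$, and each statement about futures has a mirror image for pasts.

The first step is a product formula. See \cite{CD25} for a related product construction of equilibrium states on shift spaces.

\begin{theorem}\label{thm:product}
There are probability measures $\nu^\pm$ on $X^\pm$ with
\begin{equation}\label{eq:conf}
d\nu^+(aq)=e^{\ph(aq)}d\nu^+(q)\text{ if }aq\in X^+,\qquad d\nu^-(pa)=e^{\ph^*(pa)}d\nu^-(p)\text{ if }pa\in X^-.
\end{equation}
The restriction of $e^U(\nu^-\times\nu^+)$ to $X$ is non-zero, and its normalisation $\mu$ is the unique equilibrium state.
\end{theorem}

Next we find a rectangle in $X$ that replaces the base of a tower. A \defn{hole} of a closed set $\QQ\subset A^{\NN_0}$ is a word that is not a prefix of any element of $\QQ$, although all its proper prefixes are. The cylinders of the holes partition the complement of $\QQ$. Let $F_n(E)(x)=\frac1n\#\{0\le t<n:\sigma^tx\in E\}$, and call a sequence of events \defn{negligible} if their $\mu$-measures decay exponentially in $n$.

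\begin{theorem}\label{thm:rect}
There are a Borel set $\PP\subset X^-$ and a closed set $\QQ\subset X^+$, of positive $\nu^-$- and $\nu^+$-measure respectively, such that
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item for each $p\in\PP$, we have $pq\in X$ for $\nu^+$-a.e.\ $q\in\QQ$;
\item the set $\HH$ of holes of $\QQ$ satisfies $\sum_{z\in\HH_n}\nu^+[z]\le Ke^{-\eps n}$;
\item for some $\delta_0>0$, the events $\{F_n(\PP)<\delta_0\}$ are negligible.
\end{enumerate}
\end{theorem}

Returns to $\PP\times\QQ$ need not be Markov. We decompose measures into copies of $\nu^+|_\QQ$ by a stopping time, as in Young's construction \cite{You98}. However, we allow \emph{signed} coefficients, so $\QQ$ need not be tiled by copies of itself.

Fix $\alpha>0$ such that $\ph$ lies in the Banach algebra $H$ of complex $\alpha$-H\"older functions on $A^{\NN_0}$, with norm $\|\cdot\|_H$. For a measure $\omega$ on $A^{\NN_0}$ and a word $v$, let $\omega_v=\sigma_*^{|v|}(\omega|_{[v]})$.

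\begin{theorem}\label{thm:gap}
There is a Banach space $(\BB,\|\cdot\|)$ of complex measures on $A^{\NN_0}$, containing $\mu^+$, such that for all $\omega\in\BB$, $\psi\in H$ and $N\ge0$,
\begin{equation}\label{eq:B}
\|\omega\|_{TV}\le K\|\omega\|,\qquad\|\psi\omega\|\le\|\psi\|_H\|\omega\|,\qquad\sum_{v\in A^N}\|\omega_v\|\le K\|\omega\|.
\end{equation}
The operator $\sigma_*$ on $\BB$ is power-bounded and has essential spectral radius less than $1$. Its eigenvectors with eigenvalue of modulus $1$ are absolutely continuous with respect to $\mu^+$.
\end{theorem}

\section{Preparation for the proofs}\label{sec:prep}

\subsection{Counting estimates and conformal measures}

\begin{lemma}\label{lem:count}
We have $1\le\Lambda_n(\LL)\le K$ for all $n$.
\end{lemma}
\begin{proof}
The lower bound follows from submultiplicativity and $P(\ph)=0$. Put $a_n=\max_{k\le n}\Lambda_k(\LL)$ and $g_n=\max_{k\le n}\Lambda_k(\GG)$. By \eqref{eq:basic}, $a_n\le K(1+g_n)$. Joining two words of $\GG_k$ is an injective operation, so
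\[
\Lambda_k(\GG)^2\le K\sum_{t\le\tau}\Lambda_{2k+t}(\LL)\le K\Lambda_{2k}(\LL).
\]
Hence $a_n^2\le K_1a_{2n}$ with $K_1$ independent of $n$, and $a_{2^jn}/K_1\ge(a_n/K_1)^{2^j}$. The left side is subexponential in $2^j$, so $a_n\le K_1$.
\end{proof}

\begin{lemma}\label{lem:conf}
There are probability measures $\nu^\pm$ satisfying \eqref{eq:conf}, with the following further property. If $\WW\subset\LL$ is closed under taking prefixes and $\inf_n\Lambda_n(\WW)>0$, then the set of futures with all prefixes in $\WW$ has positive $\nu^+$-measure.
\end{lemma}
\begin{proof}
Let $w_*$ denote push-forward by $q\mapsto wq$. The operator $\mathsf L\eta=\sum_{a\in A}a_*(e^{\ph(a\,\cdot)}\eta)$ is weak* continuous. The measures $\eta_n=\sum_{w\in\LL_n}e^{S_n\ph(wo)}\delta_{wo}$ have masses in $[c,K]$ and satisfy $\eta_{n+1}\le\mathsf L\eta_n$. A weak* limit point $\eta$ of their Ces\`aro averages is therefore non-zero, is carried by $X^+$, and satisfies $\eta\le\mathsf L\eta$.

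Put $\mathsf L_X\eta=(\mathsf L\eta)|_{X^+}$. Then $\eta\le\mathsf L_X\eta\le\mathsf L_X^2\eta\le\cdots$, and the masses are bounded by Lemma \ref{lem:count}. The monotone limit is fixed by $\mathsf L_X$, and we normalise it to get $\nu^+\ge c\eta$. For $n\ge k$, the clopen set $\bigcup_{w\in\WW_k}[w]$ has $\eta_n$-measure at least $c\Lambda_n(\WW)$. Letting $n\to\infty$ and then $k\to\infty$ gives the last claim. The construction of $\nu^-$ is symmetric.
\end{proof}

We will often use the following consequence of \eqref{eq:conf}, and its mirror image:
\begin{equation}\label{eq:dist}
\nu^+(wE)\le K\wt(w)\nu^+(E),\qquad\nu^+(wE)\ge c\wt(w)\nu^+(E)\ \text{ if }wE\subset X^+.
\end{equation}
In particular $\nu^+(\sigma^{-n}E)\le K\nu^+(E)$ for all $n$.

\subsection{Good pasts and futures}

Let $\QQ_\GG$ be the closed set of futures each of whose prefixes is a prefix of a word in $\GG$. Define $\PP_\GG$ in the same way with pasts and suffixes. There are finitely many connecting words, so \cJ\ and the pigeonhole principle give
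\begin{equation}\label{eq:glue}
p\in\PP_\GG,\ q\in\QQ_\GG\quad\Longrightarrow\quad puq\in X\text{ for some }u\text{ with }|u|\le\tau.
\end{equation}

\begin{lemma}\label{lem:ray}
The futures with a prefix in $\CC$ of length at least $M$ have $\nu^+$-measure at most $Ke^{-\eps M}$. Almost every other future $q$ has $\sigma^iq\in\QQ_\GG$ for some $i<M$. In particular $\nu^+(\QQ_\GG)>0$. The same holds for pasts.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:basic} and \eqref{eq:dist}. Likewise, the probability that $q_{[0,n)}$ has a suffix in $\CC$ of length at least $n/2$ is at most $Ke^{-\eps n}$, so almost surely this happens only finitely often. Suppose $q$ has no prefix in $\CC$ of length at least $M$. For large $n$ we can then write $q_{[0,n)}=vgv'$ with $g\in\GG$, $|v|<M$ and $|v'|<n/2$. Some value $i=|v|$ occurs infinitely often, and $\sigma^iq\in\QQ_\GG$. Positivity follows from $\nu^+(\sigma^{-i}\QQ_\GG)\le K\nu^+(\QQ_\GG)$.
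\end{proof}

\subsection{Proof of Theorem \ref{thm:product}}

By \eqref{eq:kernel} and \eqref{eq:conf}, the restriction of $e^U(\nu^-\times\nu^+)$ to $X$ is invariant. By \eqref{eq:glue}, \eqref{eq:dist} and Lemma \ref{lem:ray}, each $p\in\PP_\GG$ has $\nu^+\{q:pq\in X\}\ge c$. So the restriction is non-zero, and its normalisation $\mu$ satisfies
\begin{equation}\label{eq:compare}
c\,\nu^-|_{\PP_\GG}\le\mu^-\le K\nu^-,\qquad c\,\nu^+|_{\QQ_\GG}\le\mu^+\le K\nu^+.
\end{equation}
In particular $\mu[w]\le K\wt(w)$, which is the upper Gibbs bound. It gives $h(\mu)+\int\ph\,d\mu\ge0$, so $\mu$ is an equilibrium state. From \eqref{eq:dist} we also get:
\begin{equation}\label{eq:null}
\text{if $E\subset X$ is $\mu$-null, then $\nu^-\times\nu^+$-a.e.\ $(p,q)$ has $puq\notin E$ for every word $u$.}
\end{equation}

Now we use Hopf's argument. Let $\psi$ depend on finitely many coordinates of $x^+$. Its forward and backward Birkhoff averages exist and agree $\mu$-a.e. By \eqref{eq:glue} and \eqref{eq:null}, for a.e.\ $(p,q)\in\PP_\GG\times\QQ_\GG$ the forward average along $q$ equals the backward average along $p$. So the forward average is a.e.\ constant on $\QQ_\GG$, and hence on $X^+$ by Lemma \ref{lem:ray}. The constant is $\int\psi\,d\mu$, since $\mu^+\ll\nu^+$. In particular $\mu$ is ergodic.

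Let $\mu'$ be any ergodic equilibrium state, and fix $\delta>0$. For large $N$, the closed set
\[
Z=\Big\{q\in X^+:\Big|\tfrac1nS_n\psi(q)-\int\psi\,d\mu'\Big|\le\delta\text{ for all }n\ge N\Big\}
\]
has $\mu'$-measure at least $\frac12$. (Pavlov \cite{Pav22} makes a similar use of uniformly typical points.) Let $\WW$ be the set of prefixes of elements of $Z$, and put $s=\sum_{w\in\WW_n}\mu'[w]\ge\frac12$. Jensen's inequality gives
\[
0\le\sum_{w\in\LL_n}\mu'[w]\big(\hat\ph(w)-\log\mu'[w]\big)\le\log2+s\log\Lambda_n(\WW)+(1-s)\log\Lambda_n(\LL).
\]
So $\Lambda_n(\WW)\ge c$ by Lemma \ref{lem:count}, and $\nu^+(Z)>0$ by Lemma \ref{lem:conf}. Therefore $|\int\psi\,d\mu-\int\psi\,d\mu'|\le\delta$. It follows that $\mu'=\mu$, and uniqueness follows by ergodic decomposition.\qed

\section{Proof of Theorem \ref{thm:rect}}\label{sec:rect}

The difficulty is that \cII\ only lets us glue after trimming a few letters. Whether the trimmed letters can legally be restored depends on an entire past or future. We first show that such conditions obey large deviation bounds.

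\subsection{Large deviations}

For a word $b$, let $\KK_b=\{p\in X^-:\nu^+\{q:pbq\in X\}>0\}$. Up to a $\mu^-$-null set, these are the pasts $p$ with $\mu([b]\mid x^-=p)>0$.

\begin{lemma}\label{lem:ld}
For every word $b$, clopen set $B\subset A^\ZZ$ and $\delta>0$, the events
\[
E_n=\{F_n(B\cap\KK_b)<\mu(B\cap\KK_b)-\delta\}
\]
are negligible. In particular, so are the events $\{|F_n(B)-\mu(B)|>\delta\}$.
\end{lemma}
\begin{proof}
The second claim follows from the first with $b$ empty. Suppose that $\mu(E_n)\ge e^{-o(n)}$ along a subsequence. Discard the null set where $b$ occurs at some time $t$ with $(\sigma^tx)^-\notin\KK_b$. Put $\ell=\max(|b|,1)$, and choose $n'=n+O(1)$, with $n'\ge n+\ell$, so that the inequality defining $E_n$ depends only on $x_{(-\infty,n')}$. Since $\mu\le K\nu^-\times\nu^+$, there is a past $p^n$ such that
\[
W_n=\{x_{[0,n')}:x\in E_n,\ x^-=p^n\}
\]
has total weight at least $e^{-o(n)}$.

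Choose $w\in W_n$ at random, proportionally to its weight, and put $y=(p^n,wo)$. Let $\chi_t=1$ if $p^nw_{[0,t)}\in\KK_b$, and $\chi_t=0$ otherwise. Let $\rho$ be a weak* limit point of the law of $(\sigma^ty,\chi_t)$, with $t$ uniform in $[0,n)$, and write $(x,\chi)$ for a pair with law $\rho$. The law $\mu'$ of $x$ is an invariant measure on $X$.

With $\mathsf H$ denoting Shannon entropy, $\mathsf H(w)+\mathbb E\hat\ph(w)=\log\Lambda_{n'}(W_n)\ge-o(n)$. For fixed $k$, both $\chi_t$ and $y_{[t-k,t)}$ are functions of $w_{[0,t)}$, so the chain rule gives
\[
\ell\,\mathsf H(w)\le\sum_{t<n}\mathsf H(w_{[t,t+\ell)}\mid w_{[0,t)})+O(1)\le\sum_{t<n}\mathsf H(y_{[t,t+\ell)}\mid y_{[t-k,t)},\chi_t)+O(1).
\]
Divide by $n$, use concavity of conditional entropy, and let $n\to\infty$ and then $k\to\infty$. We get
\[
-\ell\int\ph\,d\mu'\le\mathsf H_\rho(x_{[0,\ell)}\mid x^-,\chi)\le\mathsf H_\rho(x_{[0,\ell)}\mid x^-)=\ell h(\mu').
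\]
As $P(\ph)=0$, equality holds throughout. Thus $\mu'=\mu$, and $x_{[0,\ell)}$ and $\chi$ are conditionally independent given $x^-$. But $\rho(x\in[b],\ \chi=0)=0$, so $\chi=1$ almost surely on $\KK_b$. Hence $\rho(x\in B,\ \chi=1)\ge\mu(B\cap\KK_b)$. By the definition of $E_n$, the left side is at most $\mu(B\cap\KK_b)-\delta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
Suppose $\Lambda_n(\DD)\le Ke^{-\eps n}$ for all $n$, and let $O_N$ be the set of pasts with a suffix in $\DD$ of length at least $N$. For each $\delta>0$ there is $N$ such that the events $\{F_n(O_N)\ge\delta\}$ are negligible.
\end{lemma}
\begin{proof}
On this event, a greedy selection from right to left gives disjoint occurrences of words from $\DD$, ending at times in $[0,n)$, with lengths $\ell_1,\dots,\ell_j\ge N$ and $\sum\ell_i\ge\delta n$. For given positions and lengths, the probability is at most $\prod_iKe^{-\eps\ell_i}$, by the upper Gibbs bound and Lemma \ref{lem:count}. Summing gives the bound $e^{-\eps\delta n/2}(1+K\sum_{\ell\ge N}e^{-\eps\ell/2})^n$, which decays exponentially if $N$ is large.
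\end{proof}

\subsection{A synchronising marker}

Fix $M$ so large that, with positive $\mu$-probability, no word of $\CC$ of length at least $M$ ends at a given time, and likewise none begins there. Then there are $a,b\in A^M$ such that the sets
\begin{align*}
\PP_1&=\{p\in\KK_b:pb\text{ has no suffix in $\CC$ of length at least }M\},\\
\QQ_1&=\{q\in\KK^a:aq\text{ has no prefix in $\CC$ of length at least }M\}
\end{align*}
have positive measure. Here $\KK^a=\{q\in X^+:\nu^-\{p:paq\in X\}>0\}$.

For every clopen $B$ and $\delta>0$,
\begin{equation}\label{eq:ldP}
\text{the events }\{F_n(B\cap\PP_1)<\mu(B\cap\PP_1)-\delta\}\text{ are negligible.}
\end{equation}
Indeed, apply Lemma \ref{lem:cover} to $\DD=\{w:wb\in\CC\}$ with $\delta/2$. Let $B_N\supset\PP_1$ be the clopen event that the past has no suffix in $\DD$ of length less than $N$. Then $\PP_1=B_N\cap\KK_b\setminus O_N$, and we apply Lemma \ref{lem:ld} to $B\cap B_N$ with $\delta/2$. The mirror statement holds for $\QQ_1$.

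The next step is a form of Bertrand's synchronisation argument \cite{Ber88}, which is also the starting point of \cite{Cli18}. Let $S^-$ and $S^+$ be the supports of $\nu^-|_{\PP_1}$ and $\nu^+|_{\QQ_1}$. After removing null sets, assume $\PP_1\subset S^-$ and $\QQ_1\subset S^+$. By Lemma \ref{lem:ray} applied to $pb$, almost every $p\in\PP_1$ has $pb'\in\PP_\GG$ for some prefix $b'$ of $b$. This condition is closed, so it holds on all of $S^-$, and similarly for $S^+$.

By \eqref{eq:glue}, the finitely many closed sets $\{(p,q):puq\in X\}$ with $|u|\le\tau+2M$ cover $S^-\times S^+$. One of them has non-empty relative interior. So there are words $r,u,s$ with
\begin{equation}\label{eq:marker}
puq\in X\quad\text{for all }p\in\PP_1\cap\langle r\rangle\text{ and }q\in\QQ_1\cap[s],
\end{equation}
where both sets have positive measure. By the martingale convergence theorem, we can lengthen $r$ and $s$, keeping $u$ fixed, so that the relative measures of $\PP_1$ in $\langle r\rangle$ and of $\QQ_1$ in $[s]$ are as close to $1$ as we like. Define
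\[
B=\langle r\rangle\times[us],\qquad B^-=B\cap\{x^-\in\PP_1\},\qquad B^+=B\cap\{x_{[|u|,\infty)}\in\QQ_1\}.
\]
With constants independent of $r$ and $s$, the product formula gives
\[
\mu(B)\ge c\,\nu^-(\PP_1\cap\langle r\rangle)\,\nu^+(\QQ_1\cap[s]),\qquad\mu(B\setminus B^-)\le K\nu^-(\langle r\rangle\setminus\PP_1)\,\nu^+[s],
\]
and similarly for $B^+$. We can thus arrange that $\mu(B^\pm)>\frac23\mu(B)>0$. By Lemma \ref{lem:ld} and \eqref{eq:ldP}, the following events are negligible:
\begin{equation}\label{eq:three}
\{F_n(B)>1.1\mu(B)\},\qquad\{F_n(B^-)<0.6\mu(B)\},\qquad\{F_n(B^+)<0.6\mu(B)\}.
\end{equation}

\subsection{Long-range constraints are rare}

\begin{lemma}\label{lem:long}
The sets $I_n=\{(p,q)\in X^-\times X^+:pq_{[0,n)}\in X^-,\ pq\notin X\}$ satisfy $(\nu^-\times\nu^+)(I_n)\le Ke^{-\eps n}$.
\end{lemma}
\begin{proof}
The sets decrease, so it suffices to consider $I_{5n}$ with $n>|rus|$. Let $y\in I_{5n}$. No shift of $y$ lies in $B^-\cap B^+$, since \eqref{eq:marker} would then give $y\in X$. So $\sigma^{2n}y$ lies in one of the three events in \eqref{eq:three}, regarded as subsets of $A^\ZZ$. The first two conditions depend only on $y_{(-\infty,4n)}$, and the third only on $y_{[n,\infty)}$.

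Give $I_{5n}$ the measure $\nu^-\times\nu^+$. By \eqref{eq:dist}, for $0\le j<n$ the past $y_{(-\infty,5n-j)}$ has distribution at most $K\nu^-$, and the future $y_{[j,\infty)}$ has distribution at most $K\nu^+$. By Lemma \ref{lem:ray} with $M=n$, outside a set of measure $Ke^{-\eps n}$, one of these pasts lies in $\PP_\GG$ and one of these futures lies in $\QQ_\GG$. There \eqref{eq:compare} applies. So each of the three conditions cuts out a set of measure at most $Kn$ times the $\mu$-measure of the corresponding event. These are exponentially small.
\end{proof}

\subsection{Completion of the proof}

We choose a past $p_0\in\langle a\rangle$ with three properties.
\begin{itemize}
\item For some $K,\eps$ and all $n$, $\nu^+\{q:(p_0,q)\in I_n\}\le Ke^{-\eps n}$.
\item Almost every $q$ with $p_0q\in X$ lies in $\KK^a$.
\item $\nu^+\{q\in\QQ_1\cap[s]:p_0q\in X\}>0$.
\end{itemize}
The first holds for a.e.\ $p_0$ by Lemma \ref{lem:long} and Borel--Cantelli. By Fubini's theorem and the definition of $\KK^a$, the second holds for a.e.\ $p_0\in\langle a\rangle$ and the third on a set of positive measure. Put $\PP=(\PP_1\cap\langle r\rangle)u$ and
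\[
\QQ=\{q\in[s]:p_0q\in X,\text{ and $aq$ has no prefix in $\CC$ of length at least }M\}.
\]
Then $\QQ$ is closed, has positive measure, and is contained in $\QQ_1$ up to a null set. So (a) follows from \eqref{eq:marker}.

Suppose $q\in X^+\setminus\QQ$ shares its first $n\ge|s|$ letters with an element of $\QQ$. Then either $(p_0,q)\in I_n$, or $aq$ has a prefix in $\CC$ longer than $M+n$. Both possibilities have exponentially small measure, which gives (b). Finally $\sigma^{|u|}B^-\subset\{x^-\in\PP\}$, so (c) follows from \eqref{eq:three}.\qed

\section{Proof of Theorem \ref{thm:gap}}\label{sec:gap}

\subsection{A stopping procedure}

Given $x\in X$, we make a sequence of \defn{attempts}. The first begins at the first time $t\ge0$ with $(\sigma^tx)^-\in\PP$. An attempt beginning at $t$ \defn{succeeds} if $(\sigma^tx)^+\in\QQ$, and then we stop and put $T(x)=t$. Otherwise $(\sigma^tx)^+$ begins with a hole $z$. The attempt then \defn{fails with duration} $|z|$, and the next begins at the first $t'\ge t+|z|$ with $(\sigma^{t'}x)^-\in\PP$. If no attempt succeeds, put $T(x)=\infty$. Whether an attempt begins at $t$ depends only on $x_{(-\infty,t)}$.

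\begin{lemma}\label{lem:tail}
The events $\{T\ge n\}$ are negligible.
\end{lemma}
\begin{proof}
Given a past $p\in\PP$, the future has law proportional to $e^{U(p,\cdot)}\nu^+$ on $\{q:pq\in X\}$. By Theorem \ref{thm:rect}(a,b), conditionally on everything before it begins, an attempt succeeds with probability at least $c$, and fails with duration $k$ with probability at most $Ke^{-\eps k}$. For small $\kappa_0>0$, the conditional expectation of $e^{\kappa_0\cdot\text{duration}}\mathbf 1_{\text{failure}}$ is thus at most $1-c/2$. Hence the total duration of all failed attempts is at least $m$ with probability at most $e^{-\kappa_0m}\sum_j(1-c/2)^j$.

If $T\ge n$, every visit to $\PP$ in $[0,n)$ takes place during a failed attempt. So either $F_n(\PP)<\delta_0$ or the total duration is at least $\delta_0n$. Both events are negligible.
\end{proof}

\subsection{The Banach space}

Fix $\kappa>0$ so small that $\int e^{2\kappa T}d\mu<\infty$ and $2\kappa$ is less than the exponent in Theorem \ref{thm:rect}(b). Let $m=\nu^+|_\QQ$. Define $\BB$ to be the set of measures of the form
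\begin{equation}\label{eq:rep}
\omega=\sum_{w\in A^*}w_*(h_wm),\qquad h_w\in H,\qquad\sum_we^{\kappa|w|}\|h_w\|_H<\infty,
\end{equation}
and let $\|\omega\|$ be the infimum of the last sum over all representations. As a quotient of a weighted $\ell^1$ space by a closed subspace, $\BB$ is complete. The first two bounds in \eqref{eq:B} are clear, since $\|\psi(w\,\cdot)\|_H\le\|\psi\|_H$. So is $\|w_*\omega\|\le e^{\kappa|w|}\|\omega\|$.

For a Borel set of pasts $E$, let $\mu_E$ be the future marginal of $\mu|_{\{x^-\in E\}}$.

\begin{lemma}\label{lem:muE}
We have $\mu_E\in\BB$ and $\|\mu_E\|\le K\int_{\{x^-\in E\}}e^{\kappa T}d\mu$. In particular $\mu^+\in\BB$.
\end{lemma}
\begin{proof}
The event $\{x^-\in E,\ T=|w|,\ x\in[w]\}$ is the intersection of $X$ with $E_w\times w\QQ$, where $E_w$ is the set of $p\in E$ for which an attempt begins at time $|w|$ along $pw$. Its image under $\sigma^{|w|}$ is $E_ww\times\QQ\subset\PP\times\QQ$, up to a null set. By invariance and Theorems \ref{thm:product} and \ref{thm:rect}(a), the future marginal of $\mu$ on this event is $w_*(h_wm)$, where $h_w$ is a fixed multiple of $\int_{E_ww}e^{U(p,\cdot)}d\nu^-(p)$. The functions $U(p,\cdot)$ are uniformly bounded in $H$. So $\|h_w\|_H\le K\nu^-(E_ww)$, which is at most a constant times the $\mu$-measure of the event. Now sum over $w$.
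\end{proof}

We turn to the third bound in \eqref{eq:B}. Let $\omega=\mu_\PP|_\QQ$. Then $\omega=h_0m$ with $h_0,1/h_0\in H$, and
\[
\omega=\mu_\PP-\sum_{z\in\HH}\mu_\PP|_{[z]}.
\]
This subtraction takes the place of a Markov return. By invariance, $(\mu_\PP)_v=\mu_{\PP v}$. If $v\in A^N$ begins with a hole, then $\omega_v=0$. Otherwise
\[
\omega_v=\mu_{\PP v}-\sum_{z':\,vz'\in\HH}z'_*\,\mu_{\PP vz'}.
\]
The sets $\PP w$ with $w$ of a given length are disjoint, and $\mu^-(\PP\HH_k)\le Ke^{-\eps k}$. Lemma \ref{lem:muE} and the Cauchy--Schwarz inequality give
\[
\sum_{v\in A^N}\|\omega_v\|\le K\int e^{\kappa T}d\mu+K\sum_{k>N}e^{\kappa k}\mu^-(\PP\HH_k)^{1/2}\Big(\int e^{2\kappa T}d\mu\Big)^{1/2}\le K.
\]
Since $(h\omega)_v=h(v\,\cdot)\,\omega_v$, we deduce that $\sum_{v\in A^N}\|(hm)_v\|\le K\|h\|_H$ for all $h\in H$.

Now consider a term $\eta=w_*(hm)$ of \eqref{eq:rep} and $v\in A^N$. We have $\eta_v=w'_*(hm)$ if $w=vw'$, and $\eta_v=(hm)_{v'}$ if $v=wv'$. Otherwise $\eta_v=0$. Summing over the terms proves \eqref{eq:B}. As $\sigma_*^N\omega=\sum_{v\in A^N}\omega_v$, the operator $\sigma_*$ is power-bounded.

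\subsection{Quasi-compactness}

Apply $\sigma_*^{2N}$ to a representation \eqref{eq:rep} with $\sum e^{\kappa|w|}\|h_w\|_H\le2$. For the terms with $|w|>N$, the first $N$ iterates delete $N$ letters of $w$, so their total contribution has norm at most $Ke^{-\kappa N}$. A term with $|w|\le N$ becomes
\[
\sigma_*^{N-|w|}\sum_{v\in A^N}h_w(v\,\cdot)\,m_v.
\]
Replacing each $h_w(v\,\cdot)$ by the constant $h_w(vo)$ changes this by at most $Ke^{-\alpha N}\|h_w\|_H$ in norm. So the image of the unit ball lies within $K\theta^N$ of a bounded subset of the finite-dimensional span of $\{\sigma_*^jm_v:j\le N,\ v\in A^N\}$. By Nussbaum's formula \cite{Nus70}, the essential spectral radius is the exponential growth rate of the measure of non-compactness of these images. It is therefore less than $1$.

Finally $m\ll\mu^+$, so for every $\omega\in\BB$ the measure $\sigma_*^n\omega$ is within $O(e^{-\kappa n})$ in total variation of an absolutely continuous one. An eigenvector with eigenvalue of modulus $1$ is thus itself absolutely continuous.\qed

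\section{Consequences of the spectral gap}\label{sec:cons}

We now prove Theorem \ref{thm:main}. Part \ref{unique} and the upper Gibbs bound were proved in \S\ref{sec:prep}. Given a H\"older observable $\psi$, we use Sinai's lemma and choose $\alpha$ so that $\psi\in H$.

\subsection{Gibbs bound and periodic orbits}

Suppose three words can be joined, and let $w\in\GG$. As in \eqref{eq:glue}, each $(p,q)\in\PP_\GG\times\QQ_\GG$ has $puwu'q\in X$ for some $u,u'$ of bounded length. One pair $u,u'$ works on a set of measure at least $c$. So $\mu[w]\ge c\wt(w)$ by \eqref{eq:dist}, which proves \ref{gibbs}.

Now assume \cI. By \cite[Proposition 7.3]{Cli18}, there are $r,s\in\GG$ and a word $z$ such that $r'zs'\in\GG$ whenever $r'\in\GG$ ends with $r$ and $s'\in\GG$ begins with $s$. Each $w\in\GG$ thus gives a periodic point $(suwu'rz)^\infty$ of period $|w|+O(1)$, with bounded multiplicity. By \eqref{eq:basic} and Lemma \ref{lem:count}, there is $N$ with $\sum_{j<N}\Lambda_{n-j}(\GG)\ge c$ for all large $n$. If $P_0\ge0$ is the pressure before normalisation, the periodic points of period at most $n$ therefore have total weight at least $c\sum_{k\le n}e^{kP_0}$ for large $n$.

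On the other hand, fix a continuous $\psi$ and $\delta>0$. The points of period $k$ whose $\psi$-average is $\delta$-far from $\int\psi\,d\mu$ have total weight at most $Ke^{k(P_0-\eps)}$. Otherwise the entropy argument of Lemma \ref{lem:ld} would produce a second equilibrium state. This proves \ref{per}.

\subsection{Mixing and the central limit theorem}

By Theorem \ref{thm:gap}, the spectrum of $\sigma_*$ on the unit circle consists of finitely many semisimple eigenvalues, and the rest lies in a smaller disc. An eigenvector with eigenvalue $\zeta$, $|\zeta|=1$, has the form $g\mu^+$. The transfer operator $\mathsf P$ of $\mu^+$ then satisfies $\mathsf Pg=\zeta g$. By ergodicity $|g|$ is constant, so $g\circ\sigma=\bar\zeta g$, and $\zeta$ is simple.

Conversely, let $g\in L^\infty(\mu^+)$ be non-zero with $g\circ\sigma=\bar\zeta g$, and choose $h\in H$ with $\int h\bar g\,d\mu\ne0$. Then $\int\bar g\,d\sigma_*^n(h\mu^+)=\zeta^n\int h\bar g\,d\mu$, so $\zeta$ is an eigenvalue on $\BB$.

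The eigenvalues of modulus $1$ therefore form a finite group, say the $d$-th roots of unity. Let $Y_i$ be the level sets of a primitive eigenfunction, which depend only on the future, indexed so that $\sigma Y_i=Y_{i+1}$. The measures $\mu_i^+$ span the sum of the eigenspaces, so for $\omega\in\BB$ with $\omega\ll\mu^+$,
\begin{equation}\label{eq:conv}
\Big\|\sigma_*^n\omega-\sum_j\omega(Y_j)\mu^+_{j+n}\Big\|\le K\theta^n\|\omega\|.
\end{equation}
The coefficients are identified by evaluating on $Y_{j+n}$. Apply this to $\omega=(\mu_i^+)_v$, sum over $v\in A^N$, and use \eqref{eq:B}. This gives \eqref{eq:wb}.

The $\mu_i$ are distinct ergodic measures for $\sigma^d$. So the index $i$ with $x\in Y_i$ is a.e.\ a function $i^-(x^-)$ of the past, as well as a function $i^+(x^+)$ of the future. By \eqref{eq:null} and \eqref{eq:compare}, for a.e.\ $(p,q)\in\PP_\GG\times\QQ_\GG$, every $u$ with $puq\in X$ satisfies $i^+(q)=i^-(p)+|u|$. If pairs in $\GG$ have connecting words of consecutive lengths, then so do pairs in \eqref{eq:glue}, and $d=1$. This proves \ref{mix}.

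For \ref{clt}, assume $\int\psi\,d\mu=0$. The function $\sum_i(\int\psi\,d\mu_i)\mathbf 1_{Y_i}$ is a bounded coboundary. Subtract it from $\psi$ to get $\psi_0$. By \eqref{eq:conv}, $\mathsf P^n\psi_0$ decays exponentially in $L^1$, and hence in $L^2$, as it is uniformly bounded. Gordin's method \cite{Gor69} gives $\psi_0=\psi_1+g\circ\sigma-g$ with $g\in L^2$ and $\mathsf P\psi_1=0$, and the central limit theorem with variance $\|\psi_1\|_2^2$. If the variance vanishes, $\psi$ is a coboundary. Conversely, the Birkhoff sums of a coboundary are tight, so its variance vanishes.

\subsection{Analyticity}

Let $R(t)=\varlimsup(\int e^{tS_n\psi}d\mu)^{1/n}$. The operators $\mathsf T_t\omega=\sigma_*(e^{t\psi}\omega)$ on $\BB$ depend analytically on $t$. For small $t$, the spectrum of $\mathsf T_t$ near $1$ is thus one simple eigenvalue, analytic in $t$. The total mass of $\mathsf T_t^n\mu^+$ is $\int e^{tS_n\psi}d\mu$. By Pringsheim's theorem, the power series with these coefficients is singular at $1/R(t)$, so $R(t)$ lies in the spectrum of $\mathsf T_t$. As $R(t)\to1$ when $t\to0$, it is that eigenvalue.

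It remains to show that $\log R(t)=P(t):=P(\ph+t\psi)$ for small $t$. The upper Gibbs bound gives $\log R(t)\le P(t)$. For the converse, assume $4|t|\|\psi\|_\infty<\eps$, with $\eps$ as in \eqref{eq:basic}. For $s>P(t)$ put
\[
\Gamma(\DD)=\sum_n\Lambda_n(\DD,\ph+t\psi)e^{-sn}.
\]
Let $\CC_{\ge M}$ be the words of $\CC$ of length at least $M$. Uniformly in $s$, we have $\Gamma(\CC)\le K$, and $\Gamma(\CC)^2\Gamma(\CC_{\ge M})\le\frac12$ for a suitable $M$. Let $\WW$ be the words of $\GG$ with no suffix in $\CC_{\ge M}$. Then
\[
\Gamma(\LL)\le\Gamma(\CC)+\Gamma(\CC)^2\big(\Gamma(\WW)+\Gamma(\LL)\Gamma(\CC_{\ge M})\big),
\]
so $\Gamma(\LL)\le K(1+\Gamma(\WW))$. Since $\Gamma(\LL)\to\infty$ as $s\downarrow P(t)$, we get $P(\WW,\ph+t\psi)=P(t)$.

For $w\in\WW_n$, each $p\in\PP_\GG$ has $puw\in X^-$ for some $|u|\le\tau$. Hence $\nu^-\langle w\rangle\ge c\wt(w)$. A past ending in $\WW_n$ can have a suffix in $\CC_{\ge M}$ only if that suffix is longer than $n$, and such pasts have total measure at most $Ke^{-\eps n}$. By Lemma \ref{lem:ray}, almost all the others enter $\PP_\GG$ after the deletion of fewer than $M$ letters, and there \eqref{eq:compare} applies. Weighting each past by $e^{t\hat\psi(w)}$, where $w$ consists of its last $n$ letters, gives
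\[
\int e^{tS_n\psi}d\mu\ge c\Lambda_n(\WW,\ph+t\psi)-Ke^{(|t|\|\psi\|_\infty-\eps)n}.
\]
Since $P(t)\ge-|t|\|\psi\|_\infty>|t|\|\psi\|_\infty-\eps$, we obtain $\log R(t)\ge P(t)$. This proves \ref{an}.\qed

\section{Proofs of other results}\label{sec:other}

\subsection{Proof of Theorem \ref{thm:power}}

Put $e=2$ if $k\ge3$ and $e=3$ if $k=2$, so that $\beta\ge2e$. Let $\LL$ be the set of all $\beta$-free (or $\beta^+$-free) words, and let $\RRR=\{z^e:|z|\ge1\}$. Following \cite{Cli25}, which uses fourth powers, let $\GG$ be the words of $\LL$ with no prefix or suffix in $\RRR$, and put $\Cp=\Cs=\RRR^*\cap\LL$. Then $\LL\subset\Cp\GG\Cs$.

Let $v,w\in\GG$ and $|u|\le1$. A forbidden word of period $m$ in $vuw$ would have length at least $2em$, so it would cover the last $em$ letters of $v$ or the first $em$ letters of $w$. This is impossible. Thus \cJ\ holds with gaps $0$ and $1$.

For \cII\ we use a standard counting argument (cf.\ \cite{Ros20}). Let $N_n$ count the $2e$-free words of length $n$, all of which lie in $\LL$, and put $\gamma=k-\frac15$. A word of length $n+1$ that ends in a $2e$-th power of period $m$ is determined by its first $n+1-(2e-1)m$ letters. If $N_{j+1}\ge\gamma N_j$ for all $j<n$, then
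\[
N_{n+1}\ge kN_n-\sum_{m\ge1}N_{n+1-(2e-1)m}\ge\Big(k-\frac{\gamma}{\gamma^{2e-1}-1}\Big)N_n\ge\gamma N_n.
\]
By induction, $h(X)\ge\log\gamma$. Since $\gamma^e>2k$, we have $\sum_{w\in\RRR}\gamma^{-|w|}=\sum_{m\ge1}(k\gamma^{-e})^m<1$. So $\RRR^*$ has growth rate less than $\gamma$, and Theorem \ref{thm:main} applies.\qed

\subsection{Proof of Theorem \ref{thm:exp}}

We build a symbolic extension satisfying \cJ\ and \cII. Coding by a single partition could create entropy along its boundary. To avoid this, we use many partitions and choose one afresh at each time. Note that by \eqref{eq:adapted}, two segments that are $\eps_0$-close have Birkhoff sums within $K$ of each other.

\medskip\noindent\textsc{Step 1} (\emph{boundaries of small pressure}).
Cover $\Omega$ by balls of radius $\eps_0/4$ with centres $c_1,\dots,c_N$. For $r\in[\eps_0/4,\eps_0/2]$, let $\xi_r(x)$ be the least $i$ with $\dist(x,c_i)\le r$. Let $\mathsf B_r$ consist of the segments $(x,2m+1)$ with $|\dist(f^mx,c_i)-r|\le\lambda^{m/2}$ for some $i$. We claim that
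\[
P(\mathsf B_r,\ph)\le P(\ph)-\eta\quad\text{for a.e.\ $r$, where }\eta=\tfrac18|\log\lambda|.
\]
Fix a rational $\delta\le\eps_0$ and maximal $(2m+1,\delta/2)$-separated sets $E_m\subset\Omega$. A $(2m+1,\delta)$-separated subset of $\mathsf B_r$ injects into the set of $x\in E_m$ with $|\dist(f^mx,c_i)-r|\le K\lambda^{m/2}$ for some $i$. The share of $\sum_{E_m}e^{S_{2m+1}\ph}$ carried by that set has integral at most $K\lambda^{m/2}$ with respect to $r$. By Borel--Cantelli, for a.e.\ $r$ the share is eventually at most $\lambda^{m/4}$. The claim follows.

\medskip\noindent\textsc{Step 2} (\emph{the extension}).
Choose $J$ with $N^2/J<\min\{\eta,P(\ph)-P(\mathsf C,\ph)\}$, and distinct radii $r_1,\dots,r_J$ satisfying the claim. An \defn{itinerary} of $x$ is a sequence $(j_k,\xi_{r_{j_k}}(f^kx))_k$, where the $j_k\in\{1,\dots,J\}$ are arbitrary. Let $Y$ be the closure of the set of itineraries. For $y=(j_k,i_k)_k\in Y$ there is a unique point $\pi(y)$ with $\dist(f^k\pi(y),c_{i_k})\le\eps_0/2$ for all $k$. By \eqref{eq:adapted}, $\pi$ is a H\"older factor map. Put $\Phi=\ph\circ\pi-\log J$.

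If $\mu$ is $f$-invariant, choosing the $j_k$ uniformly and independently gives a measure $\hat\mu$ on $Y$ that projects to $\mu$ and is isomorphic to the product of $\mu$ with a Bernoulli scheme. We have $h(\hat\mu)+\int\Phi\,d\hat\mu=h(\mu)+\int\ph\,d\mu$, so $P(\Phi)\ge P(\ph)$.

Let $\delta\le\eps_0$ be less than half of every $|r_j-r_{j'}|$ with $j\ne j'$. On a ball of radius $\delta$, all but at most $N$ of the functions $\xi_{r_j}$ are constant. So the points of an $(n,\delta)$-Bowen ball have at most $(J+N^2)^n$ itineraries of length $n$. Put $\mathsf C'=\mathsf C\cup\bigcup_j\mathsf B_{r_j}$. The collection of itineraries of segments in $\mathsf C'$ therefore has $\Phi$-pressure at most $P(\mathsf C',\ph)+N^2/J<P(\ph)$.

\medskip\noindent\textsc{Step 3} (\emph{good words}).
Let $\RRR$ be the set of itineraries of segments in $\mathsf C'$ of length at least $M$. Choose $M$ so large that $\sum_{w\in\RRR}e^{\hat\Phi(w)-s|w|}<1$ for some $s<P(\ph)$. Then $P(\RRR^*,\Phi)<P(\ph)$. Choose $M'\ge M$ with $K_0\lambda^{M'/2-M}<1$.

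Call a segment \defn{clean} if no initial or final piece of length at least $M$ lies in $\mathsf C'$. Let $\GG$ consist of the itineraries of clean segments of length greater than $2M'$, with $M'$ letters removed from each end. Any segment becomes clean after repeated removal of such pieces. So \cII\ holds, with $\Cp$ and $\Cs$ the legal words made of a word of $\RRR^*$ followed, respectively preceded, by $M'$ letters. The words left over consist of at most $2M'$ letters between two words of $\RRR^*$.

Let $(x,n)$ be clean with $n>2M'$, and let $x'$ shadow it within $\eps_0$ on $[M,n-M)$. For $M'\le k<n-M'$ and $m=\min(k,n-1-k)$,
\[
\dist(f^kx,f^kx')\le K_0\lambda^{m-M}<\lambda^{m/2}.
\]
The piece $(f^{k-m}x,2m+1)$ is initial or final, so it lies in no $\mathsf B_{r_j}$. Hence
\begin{equation}\label{eq:same}
\xi_{r_j}(f^kx')=\xi_{r_j}(f^kx)\quad\text{for all }j\text{ and }M'\le k<n-M'.
\end{equation}
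By (b), a clean segment of this length lies in $\mathsf G$ after the removal of fewer than $M$ steps at each end. So (a) and \eqref{eq:same} give \cJ, with gaps at most $\tau+2M'$. Under Bowen's specification we take $\mathsf G$ to be all segments, and two consecutive gap lengths are available.

\medskip\noindent\textsc{Step 4} (\emph{conclusion}).
By \eqref{eq:same}, each point of a maximal $(n,\eps_0)$-separated set accounts for at most $J^n$ words of $\GG_{n-2M'}$. So $P(\Phi)=P(\GG,\Phi)\le P(\ph)$, and equality holds. The same argument gives $P(\Phi+t\psi\circ\pi)=P(\ph+t\psi)$ for small $t$, since \cII\ persists.

An equilibrium state $\mu$ for $\ph$ exists by expansivity, and $\hat\mu$ must be the unique equilibrium state for $\Phi$. So $\mu$ is unique. The cyclic sets of $\hat\mu$ are pulled back from $\Omega$, because the Bernoulli factor is weakly mixing. Decay of correlations, the central limit theorem and analyticity now pass through the H\"older map $\pi$. A transfer function for $\psi\circ\pi$ descends by conditional expectation, and factors of Bernoulli schemes are Bernoulli \cite{Orn70}.\qed

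\subsection{Proof of Theorem \ref{thm:notower}}

Take $A=\{0,\dots,k-1\}$ with $k$ large, and number the positions in a word from $0$. A \defn{run} is a maximal block of zeros. A word is \defn{framed} if it has even length and begins and ends with non-zero letters. Define $X$ by forbidding the words $u^{10}v^{10}$, where
\begin{itemize}
\item $u$ and $v$ are framed, have the same length $n$, and each contain a zero;
\item all longest runs of $u$ start at even positions, and all longest runs of $v$ start at odd positions.
\end{itemize}
Let $\DD$ be the set of subwords of length at least $4n$ of these words, over all $n$. Let $\GG_0$ consist of the framed words that contain no forbidden word, have no prefix or suffix in $\DD$, and either contain no zero or have some longest run starting at an even position. Let $\GG$ be the set of concatenations of words of $\GG_0$.

\medskip\noindent\textsc{Step 1} (\emph{$\GG\subset\LL(X)$}).
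Suppose $y=u^{10}v^{10}$ occurs in a concatenation of words $w^i\in\GG_0$. No $w^i$ contains $y$, so each meets $y$ in a prefix or suffix, and hence in fewer than $4n$ letters. The word $w^i$ that contains a longest run of the fifth copy of $u$ thus lies inside $u^{10}$. All its longest runs are copies of longest runs of $u$, so it starts at an even position of $y$. The same argument with $v$ gives a word $w^{i'}$ that starts at an odd position. But all the lengths are even, a contradiction. Since $\GG$ is closed under concatenation, its words extend periodically to points of $X$.

\medskip\noindent\textsc{Step 2} (\emph{condition \cII}).
Let $\RRR=\{0\}\cup A0\cup\DD\cup A\DD$ and $\RRR'=\{0\}\cup0A\cup\DD\cup\DD A$. From a word of $\LL(X)$, delete prefixes in $\RRR$ while possible, and then suffixes in $\RRR'$. If at least four letters remain, the first two and the last two are non-zero. We can then reach $\GG_0$ by deleting at most one letter on the left, to fix the parity of a longest run, and at most one on the right, to make the length even. Moreover,
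\[
\sum_{w\in\DD}(2/k)^{|w|}\le\sum_{n\ge2}\sum_{\ell\ge4n}20n\,k^{2n}(2/k)^\ell\longrightarrow0\quad\text{as }k\to\infty.
\]
So for large $k$, both $\RRR^*$ and $\RRR'^*$ have growth rate at most $k/2$. Every sequence without zeros lies in $X$, so $h:=h(X)\ge\log(k-1)$. Hence $\GG_0$ and $\GG$ satisfy \cII.

\medskip\noindent\textsc{Step 3} (\emph{mixing}).
If $w,w'\in\GG_0$ and $z$ is empty or the letter $1$, then $1^\infty wzw'1^\infty\in X$. Indeed, a forbidden word of length $20n$ would meet each of $w,w'$ in fewer than $4n$ letters, and each tail in fewer than $2n$. Theorem \ref{thm:main}, applied to $\GG_0$ and to $\GG$, shows that the measure of maximal entropy $\mu$ is mixing and has the lower Gibbs bound on $\GG$.

\medskip\noindent\textsc{Step 4} (\emph{there is no lift}).
Suppose $\pi\colon\Sigma\to X$ is a $1$-block code and $\pi_*\rho=\mu$ for an invariant probability measure $\rho$. Choose two consecutive states of $\Sigma$, both labelled $1$, whose cylinder has positive measure. A \defn{cut} is an even time lying between the two states in an occurrence of this pair. The labels of paths between two cuts are framed, and they can be concatenated freely in $\LL(X)$. Condition $\rho$ on having infinitely many cuts in both directions. The resulting measure $\rho'$ is invariant under the square of the shift, and $\pi_*\rho'\ll\mu$. Since $\mu$ is mixing, $\pi_*\rho'=\mu$.

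Let $\ell$ be large and even. Words of $\DD$ have at least six non-zero letters, so $110^\ell11\in\GG_0$, and $\mu[110^\ell11]\ge ce^{-h\ell}$. Put $R=\lfloor\delta e^{h\ell}\rfloor$. Call $t$ \defn{isolated} if this word occurs with its run starting at $t$, and no other block $0^\ell$ meets $[t-R,t+R]$. By the upper Gibbs bound, $t$ is isolated with probability at least $ce^{-h\ell}-KRe^{-2h\ell}\ge\frac c2e^{-h\ell}$, for a suitable fixed $\delta>0$.

Isolated times are more than $R$ apart. So for either parity, the probability of an isolated time of that parity in $[0,R/2)$ is bounded below as $\ell\to\infty$. The $\rho'$-probability that both $[-R/4,0)$ and $[3R/4,R]$ contain cuts tends to $1$. Hence there are labels $u,v$ of paths between cuts, each with a unique longest run, starting at an even position in $u$ and at an odd position in $v$. Then $(u^{|v|})^{10}(v^{|u|})^{10}$ lies in $\LL(X)$ and is forbidden, a contradiction.\qed

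\end{document}
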